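\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\ac}{\Sigma_{\rm ac}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

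\begin{flushleft}
{\Large\bf Berezanskii's theorem without regularity conditions}
\\[5mm]
{\small\textbf{Abstract.}
The order of the Nevanlinna matrix of a limit circle Jacobi matrix is at least the convergence exponent of its off-diagonal sequence. Following Berezanskii, equality has been proved for various classes of regularly behaving parameters. We show that equality is the rule for arbitrary parameters $a_n,b_n$: for almost every $t$, the Jacobi matrix with diagonal $a_n-tb_n$ and off-diagonal $b_n$ is either in limit point case or has order equal to this exponent. We identify the set of couplings where the converse of Carleman's test holds with the absolutely continuous spectrum of a normalised Jacobi matrix. For parameters of power growth we obtain finite type and, if the normalised matrix has a density of states, eigenvalue asymptotics. The exceptional null set can have Hausdorff dimension one. We also answer a question of Reiffenstein in the negative.}
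\end{flushleft}

\section{Introduction}

We study half-line Jacobi matrices
\[
\J=\begin{pmatrix}a_0&b_0&&\\ b_0&a_1&b_1&\\ &b_1&a_2&\ddots\\ &&\ddots&\ddots\end{pmatrix},
\qquad a_n\in\R,\quad b_n>0.
\]
Either $\J$ is essentially self-adjoint on the finitely supported sequences (limit point case), or it is not (limit circle case). In the second case, which corresponds to an indeterminate moment problem, all self-adjoint extensions have discrete spectrum. They are described by an entire $2\times2$ matrix function, the \emph{Nevanlinna matrix}. Its entries have a common order $\rho\in[0,1]$, and $\rho$ is also the convergence exponent
\[
\E((\lambda_n)):=\inf\Big\{\gamma>0:\sum_n|\lambda_n|^{-\gamma}<\infty\Big\}
\]
of the nonzero eigenvalues of any of these extensions.

A basic problem is to read off $\rho$ from $a_n$ and $b_n$. The growth estimates of \cite{LRW} apply to every canonical system, but for a Jacobi matrix they take the solutions of the recurrence at zero as their input. The model for an explicit answer is Berezanskii's theorem \cite{Ber,BS}. If $\sum1/b_n<\infty$, the sequence $(b_n)$ is eventually log-concave or log-convex, and $\sum|a_n|/\sqrt{b_{n-1}b_n}<\infty$, then limit circle case takes place and
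\begin{equation}\label{ber}
\rho=\E((b_n)).
\end{equation}
The same formula holds for most limit circle matrices with power asymptotics \cite{Pru}, and under conditions of bounded variation \cite[Theorem~4.14]{ReiB}, where the asymptotics of \cite{Yaf} are used. Reiffenstein proved that the inequality ``$\ge$'' in \eqref{ber} needs no assumptions \cite[Corollary~3.9]{ReiB}, and he remarked on how often it is an equality. The reverse inequality can fail \cite{ReiA}. The proofs of it that we know all require regular parameters or regularly decaying solutions.

In this paper we remove these requirements, at the price of a null set in one real parameter. We fix positive numbers $d_n$, the main case being $d_n=b_n$, and consider
\[
\J_t:=\J-t\D,\qquad \D:=\operatorname{diag}(d_n),\qquad t\in\R .
\]
Let $\Lambda$ be the set of those $t$ for which $\J_t$ is in limit circle case. Our results are the following.
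\begin{itemize}
\item[$\rhd$] Theorem~\ref{order} is the main result. For $d_n=b_n$ it says that \eqref{ber} holds for almost every $t\in\Lambda$, \emph{whatever the sequences $a_n$ and $b_n$ are}. It also characterises the Schatten classes $\mathfrak S_\gamma$, $\gamma<1$, to which the resolvents belong.
\item[$\rhd$] Theorem~\ref{lc} concerns the other conclusion of Berezanskii's theorem, the occurrence of limit circle case. The right hypothesis is that $t$ lies in the absolutely continuous spectrum of $\D^{-1/2}\J\D^{-1/2}$. This is sufficient almost everywhere, and it is necessary if all weights with $\sum1/d_n<\infty$ are admitted.
\item[$\rhd$] Theorems~\ref{point} and \ref{weyl} give two-sided estimates for the Nevanlinna matrix and asymptotics for the eigenvalues. For instance, $b_n\sim n^\alpha$ and $a_n=o(n^\alpha)$, with no information on the remainders, determine the eigenvalue asymptotics for almost every $t\in\Lambda$. Both theorems also hold at every individual $t$ where limit circle case is stable in a suitable sense.
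\item[$\rhd$] Theorem~\ref{exc} shows that Lebesgue measure cannot be replaced by any finer Hausdorff measure in these statements. In Proposition~\ref{question} we answer \cite[Open Question~4.12]{ReiB}.
\end{itemize}
The almost everywhere statements do not decide the order of one given matrix, and they are void if $\Lambda$ is a null set.

The idea is to treat $t$ as a second spectral parameter. This brings in tools from other parts of spectral theory. Our upper bound is an instance of spectral averaging by the Lifshitz--Krein trace formula, and is close in spirit to Naboko's theorem on boundary values of $\mathfrak S_\gamma$-valued Herglotz functions \cite{Nab}. Theorem~\ref{lc} rests on arguments of Last and Simon \cite{LS}. Counting zeros with the Bernstein--Walsh inequality is familiar from the theory of regular measures \cite{ST}. Asymptotic formulae involving the density of states, like the one in Theorem~\ref{weyl}, are known for coupling constants in spectral gaps \cite{ADH}. To our knowledge these methods have not been applied to the order problem before.

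\section{Preliminaries}

We write $f\lesssim g$ if $f\le Cg$ with a constant $C$, and $f\asymp g$ if also $g\lesssim f$. Lebesgue measure is denoted by $|E|$. The letter $I$ stands for a finite interval of indices, and $\Delta$ for a bounded real interval.

\subsection{Jacobi matrices in limit circle case}

We recall some facts from \cite[Chapters 1 and 2]{Akh}. Let $p_n(z)$ and $q_n(z)$ be the solutions of
\begin{equation}\label{rec}
b_nu_{n+1}+a_nu_n+b_{n-1}u_{n-1}=zu_n,\qquad n\ge1,
\end{equation}
with $p_0=1$, $p_1=(z-a_0)/b_0$, $q_0=0$, $q_1=1/b_0$. Limit circle case takes place if and only if $\sum(p_n(0)^2+q_n(0)^2)<\infty$, and this implies $\sum1/b_n<\infty$ (Carleman's test). Set
\[
K_{jk}:=p_j(0)q_k(0)-q_j(0)p_k(0).
\]
As a function of $k$, this is the solution of \eqref{rec} for $z=0$ with $K_{jj}=0$ and $K_{j,j+1}=1/b_j$.

In limit circle case the entry $B$ of the Nevanlinna matrix $\bigl(\begin{smallmatrix}A&C\\B&D\end{smallmatrix}\bigr)$ is the locally uniform limit of
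\[
B_N(z):=b_N\big(p_{N+1}(z)q_N(0)-p_N(z)q_{N+1}(0)\big).
\]
We have $B(0)=-1$. The zeros of $B$ are real and simple, and they form the spectrum $\sigma$ of a self-adjoint extension. Put $\N(\Delta):=\#(\sigma\cap\Delta)$. Hadamard's theorem, applied to $B(z)B(-z)$ as a function of $z^2$, gives
\begin{equation}\label{had}
\log|B(ir)|=\frac12\sum_{\lambda\in\sigma}\log\Big(1+\frac{r^2}{\lambda^2}\Big)
=\int_0^\infty\frac{r^2\,\N([-s,s])}{s(r^2+s^2)}\dd s .
\end{equation}
The function $S(r):=\sum_n|p_n(ir)|^2$ satisfies $rS(r)=|B(ir)|^2\IM(-D/B)(ir)$. Since $-D/B$ is a nonconstant Herglotz function, it follows that
\begin{equation}\label{riesz}
\log S(r)=2\log|B(ir)|+O(\log r).
\end{equation}
Hence, for $\gamma\in(0,1)$,
\begin{equation}\label{class}
\sum_{\lambda\in\sigma}|\lambda|^{-\gamma}<\infty
\iff\int_1^\infty\frac{\N([-r,r])}{r^{\gamma+1}}\dd r<\infty
\iff\int_1^\infty\frac{\log S(r)}{r^{\gamma+1}}\dd r<\infty .
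\end{equation}
The following lower bound is \cite[Lemma~2.2]{ReiB}, which is taken from \cite{LRW}, written in Jacobi terms by means of \cite[Remark~3.11]{ReiB}. We need it only in Section~\ref{S6}.

\begin{lemma}\label{lrw}
Let $\J$ be in limit circle case. There are $c,C>0$ such that the following holds for large $r$. If there exist $m$ disjoint intervals $I$ with $\sum_{j,k\in I,\,j<k}K_{jk}^2\ge r^{-2}$, then $\log|B(ir)|\ge cm-C\log r$.
\end{lemma}

\subsection{Finite sections}

Let $\J^I$ be the principal submatrix of $\J$ with indices in $I$, and let $\N^I(\Delta)$ be the number of its eigenvalues in $\Delta$. If $I$ is the disjoint union of adjacent intervals $I_1$ and $I_2$, then
\begin{equation}\label{cut}
\big|\N^I(\Delta)-\N^{I_1}(\Delta)-\N^{I_2}(\Delta)\big|\le2,
\end{equation}
because $\J^I-\J^{I_1}\oplus\J^{I_2}$ has one positive and one negative eigenvalue. The zeros of $B_N$ interlace or coincide with those of $p_{N+1}$, which are the eigenvalues of $\J^{[0,N]}$. In limit circle case, Hurwitz's theorem therefore gives, for each $\Delta$,
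\begin{equation}\label{hur}
\big|\N(\Delta)-\N^{[0,N]}(\Delta)\big|\le3\qquad\text{for all large }N.
\end{equation}

\subsection{The normalised matrix}

Objects belonging to $\J_t$ carry the subscript $t$. Objects belonging to the Jacobi matrix $\wt\J:=\D^{-1/2}\J\D^{-1/2}$ carry a tilde. Thus
\[
\tilde a_n=\frac{a_n}{d_n},\qquad\tilde b_n=\frac{b_n}{\sqrt{d_nd_{n+1}}},\qquad
\J_t=\D^{1/2}(\wt\J-t)\D^{1/2}.
\]
We set
\begin{gather*}
M:=\sup_n\tilde b_n,\qquad\kappa(r):=\#\{n:d_n\le r\},\qquad v_n(t):=(\tilde p_n(t),\tilde q_n(t)),\\
\wt K_{jk}(z):=\tilde p_j(z)\tilde q_k(z)-\tilde q_j(z)\tilde p_k(z).
\end{gather*}
The orthogonal polynomials of $\J_t$ take the values $\sqrt{d_0/d_n}\,\tilde p_n(t)$ and $\tilde q_n(t)/\sqrt{d_0d_n}$ at zero. Therefore
\begin{equation}\label{L}
t\in\Lambda\iff L(t):=\sum_n\frac{|v_n(t)|^2}{d_n}<\infty,\qquad
K_{t,jk}=\frac{\wt K_{jk}(t)}{\sqrt{d_jd_k}} .
\end{equation}
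Since $L$ is lower semicontinuous, $\Lambda$ is the union of the compact sets
\[
\Lambda_c:=\{t\in[-c,c]:L(t)\le c\},\qquad c\in\mathbb N .
\]
For $k\ge j+2$ the polynomial $\wt K_{jk}(z)$ equals $\det(z-\wt\J^{(j,k)})/(\tilde b_j\cdots\tilde b_{k-1})$, where $(j,k)=[j+1,k-1]$. By Cramer's rule,
\begin{equation}\label{green}
\frac1{\wt K_{jk}(z)}=\tilde b_j\tilde b_{k-1}\big\langle(z-\wt\J^{(j,k)})^{-1}e_{j+1},e_{k-1}\big\rangle .
\end{equation}
By Sylvester's law of inertia, $\J_t^I-\lambda$ and $\wt\J^I-t-\lambda\D^{-1}$ have the same numbers of negative and of zero eigenvalues. If $d_-\le d_n\le d_+$ on $I$, this yields
\begin{equation}\label{syl}
\begin{gathered}
\wt\N^I\big((t,t+r/d_+]\big)\le\N_t^I((0,r])\le\wt\N^I\big((t,t+r/d_-]\big),\\
\N_t^I([-r,r])\le\wt\N^I\big([t-r/d_-,t+r/d_-]\big),
\end{gathered}
\end{equation}
and the analogue of the first line for $[-r,0)$.

\section{The order for almost every coupling}

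\begin{theorem}\label{order}
Let $a_n\in\R$ and $b_n,d_n>0$ be arbitrary.
\begin{enumerate}
\item Assume that $d_n\gtrsim\min\{b_{n-1},b_n\}$. Then for almost every $t\in\Lambda$ we have $\rho_t=\E((b_n))$ and, for all $\gamma\in(0,1)$,
\[
\sum_{\lambda\in\sigma_t}|\lambda|^{-\gamma}<\infty\iff\sum_nb_n^{-\gamma}<\infty .
\]
\item Assume that $M<\infty$. If $\sum1/d_n=\infty$, then $|\Lambda|=0$. Otherwise the conclusions of {\rm(i)} hold with $d_n$ in place of $b_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
For irregular weights the two parts describe different situations. Let $d_n=n+1$ if $n$ is a square and $d_n=n^4$ otherwise, and take $\tilde a_n=0$, $\tilde b_n=1$. Then $(-2,2)\subseteq\Lambda$ by \eqref{L}. Part (ii) gives $\rho_t=1/2$ for almost every $t\in(-2,2)$, whereas $\E((b_n))=1/4$. So the hypothesis on the direction $(d_n)$ in (i) cannot be omitted.
\end{remark}

The proof is given after three lemmas. The first one supplies the upper bound.

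\begin{lemma}\label{av}
For every subset $X\subseteq I$ and every $r>0$,
\[
\int_\R\big(\N_t^I([-r,r])-2\,\#X\big)_+\dd t\le2r\sum_{n\in I\setminus X}\frac1{d_n}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the coordinate projection onto $I\setminus X$. Write $\iota_<$ and $\iota_\le$ for the numbers of negative and of nonpositive eigenvalues of a matrix. Since $1-\Pi$ has rank $\#X$,
\begin{align*}
\N_t^I([-r,r])&=\iota_\le(\J_t^I-r)-\iota_<(\J_t^I+r)\\
&\le2\,\#X+\iota_\le(\J_t^I-r\Pi)-\iota_<(\J_t^I+r\Pi).
\end{align*}
Let $x_i^\pm$ be the eigenvalues of $\wt\J^I\pm r\Pi\D^{-1}$ in increasing order, so that $x_i^-\le x_i^+$. By the law of inertia, the last difference equals $\#\{i:x_i^-\le t\le x_i^+\}$. Its integral over $t$ is $\sum_i(x_i^+-x_i^-)=2r\operatorname{tr}(\Pi\D^{-1})$.
\end{proof}

The second lemma is a quantitative form of Carleman's test along a subsequence.

\begin{lemma}\label{low}
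For every Jacobi matrix, all indices $0=n_0<n_1<\dots<n_m$, and $r>0$,
\[
2\log S(r)\ge\sum_{l=1}^{m-1}\log\big(1+2r|K_{n_l,n_{l+1}}|\big).
\]
\end{lemma}

\begin{proof}
Let $y_n=r$ for $n\in\{n_0,\dots,n_m\}$ and $y_n=0$ otherwise, and put $Y=\operatorname{diag}(y_n)$. Let $u$ solve $\J u=iYu$ with $u_0=1$. Then
\[
|u_n|=\big|\det(Y+i\J)^{[0,n)}\big|/(b_0\cdots b_{n-1}).
\]
For a finite Hermitian matrix $H$ and a positive diagonal matrix $Y$ we have
\[
\partial_{y_j}\log|\det(Y+iH)|=\RE\big((Y+iH)^{-1}\big)_{jj}\ge0 .
\]
By continuity the modulus of the determinant is nondecreasing in each $y_j\ge0$. Hence $|u_n|\le|p_n(ir)|$, and $s_l:=\sum_{\ell\le l}|u_{n_\ell}|^2$ satisfies $1\le s_l\le S(r)$.

Let $j=n_l$ and $k=n_{l+1}$. The recurrence gives $b_j\IM(u_{j+1}\overline{u_j})=\sum_{n\le j}y_n|u_n|^2=rs_l$. Strictly between $j$ and $k$ the recurrence is real, so $u_k=cu_j+K_{jk}b_ju_{j+1}$ with some $c\in\R$. It follows that $\IM(u_k\overline{u_j})=rK_{jk}s_l$, and thus
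\[
2r|K_{jk}|s_l\le|u_j|^2+|u_k|^2=s_{l+1}-s_{l-1}.
\]
Therefore $s_{l+1}\ge(1+2r|K_{jk}|)s_{l-1}$. Multiply these inequalities for $l=1,\dots,m-1$.
\end{proof}

The choice $n_l=l$ yields
\begin{equation}\label{carl}
2\log S(r)\ge\sum_{n\ge1}\log\Big(1+\frac{2r}{b_n}\Big),
\end{equation}
which gives another proof of the bound $\rho\ge\E((b_n))$ from \cite{ReiB}. To use other subsequences we need to know that $\wt K_{jk}$ is rarely small.

\begin{lemma}\label{boole}
If $M<\infty$, $j<k$ and $0<\eta\le1/M$, then $|\{t\in\R:|\wt K_{jk}(t)|<\eta\}|\le4M^2\eta$.
\end{lemma}

\begin{proof}
For $k=j+1$ the set is empty. Otherwise \eqref{green} and the spectral theorem give $1/\wt K_{jk}(t)=\sum_ic_i/(t-x_i)$ with real $c_i,x_i$ and $\sum|c_i|\le M^2$. For positive coefficients, Boole's identity \cite{Loo} states that $|\{|\sum c_i/(t-x_i)|>y\}|=2y^{-1}\sum c_i$. Apply it with $y=1/(2\eta)$ to the positive and to the negative coefficients separately.
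\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Fix $\gamma\in(0,1)$.

\emph{Upper bound.} Assume that $\sum d_n^{-\gamma}<\infty$, and set
\[
\xi_t(r):=\liminf_{N\to\infty}\big(\N_t^{[0,N]}([-r,r])-2\kappa(r)\big)_+ .
\]
We use Lemma~\ref{av} with $X=\{n\le N:d_n\le r\}$, followed by the theorems of Fatou and Tonelli, to get
\[
\int_\R\int_0^\infty\frac{\xi_t(r)}{r^{\gamma+1}}\dd r\dd t
\le\sum_n\frac2{d_n}\int_0^{d_n}\frac{\mathrm dr}{r^\gamma}
=\frac2{1-\gamma}\sum_nd_n^{-\gamma}<\infty .
\]
Moreover, $\int_0^\infty\kappa(r)r^{-\gamma-1}\dd r=\gamma^{-1}\sum d_n^{-\gamma}$. For $t\in\Lambda$ we have $\N_t([-r,r])\le3+2\kappa(r)+\xi_t(r)$ by \eqref{hur}. Hence $\sum_{\sigma_t}|\lambda|^{-\gamma}<\infty$ for almost every $t\in\Lambda$. This proves ``$\Leftarrow$'' in (ii). It also proves ``$\Leftarrow$'' in (i), where $d_n^{-\gamma}\lesssim b_{n-1}^{-\gamma}+b_n^{-\gamma}$.

\emph{Lower bound in} (i). The implication ``$\Rightarrow$'' holds for every $t\in\Lambda$, by \eqref{class} and \eqref{carl}.

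\emph{Lower bound in} (ii). Since $\tilde q_n=\wt K_{0n}$, Lemma~\ref{boole} shows that, for small $\eta$,
\[
c|\Lambda_c|\ge\int_{\Lambda_c}L(t)\dd t\ge\eta^2\big(|\Lambda_c|-4M^2\eta\big)\sum_{n\ge1}\frac1{d_n}.
\]
So $|\Lambda|>0$ implies $\sum1/d_n<\infty$.

Now suppose that $\sum_{\sigma_t}|\lambda|^{-\gamma}<\infty$ on a subset of $\Lambda$ of positive measure. By \eqref{class} there is a set $E$ with $0<|E|<\infty$ on which $\int_1^\infty r^{-\gamma-1}\log S_t(r)\dd r$ is bounded. Choose $\eta\le1/M$ with $4M^2\eta\le|E|/2$. Given $r$, apply Lemma~\ref{low} to $\J_t$, taking for $n_1,\dots,n_m$ the positive indices with $d_n\le r$. For two such indices we have $r|K_{t,jk}|\ge|\wt K_{jk}(t)|$ by \eqref{L}, and this is at least $\eta$ on at least half of $E$. Thus
\[
2\int_E\log S_t(r)\dd t\ge(\kappa(r)-2)\,\frac{|E|}2\log(1+2\eta).
\]
Integrating against $r^{-\gamma-1}\dd r$ we obtain $\sum d_n^{-\gamma}<\infty$.

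\emph{Conclusion.} Both sides of each equivalence are monotone in $\gamma$. Hence countably many $\gamma$ suffice, and the null set can be chosen independently of $\gamma$. The formulae for $\rho_t$ follow, since all convergence exponents involved are at most $1$.
\end{proof}

\section{Occurrence of limit circle case}

We now regard $\wt\J$ as given, with $M<\infty$, and let the weights vary. By Carleman's test $\wt\J$ is essentially self-adjoint. Let $\mu$ be its spectral measure, and let $\ac$ be the set where the density of the absolutely continuous part of $\mu$ is positive.

\begin{theorem}\label{lc}
Let $\wt\J$ be a Jacobi matrix with bounded off-diagonal, and let $\J=\D^{1/2}\wt\J\D^{1/2}$. Up to null sets, the following statements hold.
\begin{enumerate}
\item If $\sum1/d_n=\infty$, then $\Lambda=\emptyset$.
\item If $\sum1/d_n<\infty$, then $\ac\subseteq\Lambda$, and $\rho_t=\E((d_n))$ on $\Lambda$.
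\item There is a nondecreasing sequence $(d_n)$ with $\sum1/d_n<\infty$ and $\Lambda=\ac$.
\end{enumerate}
\end{theorem}

Before the proof we record the resulting version of Berezanskii's theorem.

\begin{corollary}\label{cber}
Assume that $\sum1/b_n<\infty$ and $b_n^2\lesssim b_{n-1}b_{n+1}$. Put $d_0=b_0$ and $d_n=\sqrt{b_{n-1}b_n}$, so that
\[
\tilde a_n=\frac{a_n}{\sqrt{b_{n-1}b_n}},\qquad\tilde b_n^2=\frac{b_n}{\sqrt{b_{n-1}b_{n+1}}},\qquad n\ge1 .
\]
Then, for almost every $t\in\ac$, the matrix $\J_t$ is in limit circle case and $\rho_t=\E((b_n))$. In particular, this holds for almost every $t\in(-2,2)$ if
\begin{equation}\label{l2}
\tilde a_n\to0,\qquad\tilde b_n\to1,\qquad\sum_n|\tilde a_{n+1}-\tilde a_n|^2+|\tilde b_{n+1}-\tilde b_n|^2<\infty .
\end{equation}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{lc}\,(ii) and \ref{order}\,(i). Condition \eqref{l2} implies $\ac=[-2,2]$ by \cite[Theorem~1]{KS}.
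\end{proof}

For comparison, \cite[Theorem~4.14]{ReiB} covers every $t\in(-2,2)$, but requires $\sum|\tilde a_{n+1}-\tilde a_n|+|\tilde b_n-1|<\infty$. In Corollary~\ref{cber} the sequences $\tilde a_n$ and $\tilde b_n$ need not even converge.

\begin{proof}[Proof of Theorem~\ref{lc}]
Part (i) and the formula for $\rho_t$ are contained in Theorem~\ref{order}. For the rest we follow \cite{LS}.

(ii) The $\tilde p_n$ are orthonormal in $L^2(\mu)$. The $\tilde b_0\tilde q_{n+1}$ are orthonormal in $L^2(\mu_1)$, where $\mu_1$ is the spectral measure of $\wt\J$ with its first row and column removed. So $\sum\tilde p_n^2/d_n<\infty$ holds $\mu$-a.e., and $\sum\tilde q_n^2/d_n<\infty$ holds $\mu_1$-a.e. The absolutely continuous parts of $\mu$ and $\mu_1$ are equivalent, whence $L<\infty$ almost everywhere on $\ac$.

(iii) Write $\|u\|_N^2=\sum_{n<N}|u_n|^2$. For almost every $t\notin\ac$ the Cauchy transform of $\mu$ has a real boundary value at $t$. By subordinacy theory \cite{KP}, the recurrence of $\wt\J$ at $t$ then has real solutions $u,w$ with Wronskian $1$ and $\|u\|_N/\|w\|_N\to0$. Summing the Wronskian identity gives $N-1\le2M\|u\|_N\|w\|_N$. Hence $\|w\|_N^2/N\to\infty$, and so
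\[
m_N(t):=\frac1N\sum_{n<N}|v_n(t)|^2\to\infty\qquad\text{for a.e. }t\notin\ac .
\]
Choose $N_1<N_2<\dots$ such that $m_{N_k}\ge2^k$ on $[-k,k]\setminus\ac$ outside a set of measure $2^{-k}$. Define $1/d_n:=\sum_{k:N_k>n}2^{-k}/N_k$. Then $(d_n)$ is nondecreasing, $\sum1/d_n=1$, and $L(t)=\sum_k2^{-k}m_{N_k}(t)$. By the Borel--Cantelli lemma this is infinite for almost every $t\notin\ac$.
\end{proof}

\section{Pointwise estimates and eigenvalue asymptotics}

In this section we assume that
\begin{equation}\label{hyp}
M<\infty,\qquad\E((d_n))<1,\qquad d_n\asymp\hat d_n\ \text{ for a nondecreasing sequence }(\hat d_n).
\end{equation}
If $d_n\asymp b_n$, this restricts only the size of $b_n$ up to bounded factors. The diagonal remains arbitrary. We call $t_0$ \emph{stable} if, for some $\delta>0$, the function
\[
L_\delta(t):=\sum_n|v_n(t)|^2d_n^{\,\delta-1}
\]
is bounded in a neighbourhood of $t_0$. Stable points belong to $\Lambda$.

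\begin{theorem}\label{point}
Assume \eqref{hyp}. For almost every $t\in\Lambda$, and for every stable $t$, the following estimates hold for large $r$, with constants depending on $t$.
\begin{enumerate}
\item $\N_t([-r,r])\lesssim\sum_n\min\{1,r/d_n\}+\log^2r$.
\item If $\log d_n=O(\sqrt n)$, then $\log|B_t(ir)|\asymp\sum_n\log(1+r/d_n)$.
\item If $d_n\asymp(n+1)^\alpha$, then $\N_t([-r,r])\asymp r^{1/\alpha}$, and $B_t$ has finite and positive type with respect to its order $1/\alpha$.
\end{enumerate}
\end{theorem}

We say that $\wt\J$ has \emph{density of states} $\nu$ if the normalised eigenvalue counting measures of $\wt\J^{[0,N)}$ converge weakly to the probability measure $\nu$. For regular variation we refer to \cite{BGT}.

\begin{theorem}\label{weyl}
Let $M<\infty$, let $(d_n)$ be regularly varying with index $\alpha>1$, and let $\wt\J$ have density of states $\nu$. For almost every $t\in\Lambda$, and for every stable $t$, the numbers
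\[
c_\pm(t):=\int_{\{s:\,\pm(s-t)>0\}}\frac{\mathrm d\nu(s)}{|s-t|^{1/\alpha}}
\]
are finite, and as $r\to\infty$,
\[
\frac{\N_t((0,r])}{\kappa(r)}\to c_+(t),\qquad
\frac{\N_t([-r,0))}{\kappa(r)}\to c_-(t),\qquad
\frac{\log|B_t(ir)|}{\kappa(r)}\to\frac{\pi\,(c_+(t)+c_-(t))}{2\sin\frac\pi{2\alpha}} .
\]
\end{theorem}

The proofs are given at the end of the section. If $\tilde a_n\to0$ and $\tilde b_n\to1$, then $\nu$ is the arcsine distribution, and we obtain a statement which involves only leading asymptotics.

\begin{corollary}\label{arcsine}
Let $\alpha>1$, $b_n\sim n^\alpha$, $a_n=o(n^\alpha)$, and $d_n=(n+1)^\alpha$. For almost every $t\in(-2,2)$, either $\J_t$ is in limit point case or
\[
\N_t((0,r])\sim\frac{r^{1/\alpha}}\pi\int_t^2\frac{(s-t)^{-1/\alpha}}{\sqrt{4-s^2}}\dd s,\qquad
\N_t([-r,0))\sim\frac{r^{1/\alpha}}\pi\int_{-2}^t\frac{(t-s)^{-1/\alpha}}{\sqrt{4-s^2}}\dd s .
\]
\end{corollary}

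\begin{example}
Let $d_n=(n+1)^\alpha$ with $\alpha>1$, and let $\tilde b_n=1$.
\begin{itemize}
\item[$\rhd$] Let $(\tilde a_n)$ be a typical realisation of a bounded ergodic process, for instance a quasi-periodic sequence. Then $\nu$ exists, and by Kotani's theorem \cite{Sim} the set $\ac$ is the zero set of the Lyapunov exponent, up to a null set. For almost every $t$ in this set, $\J_t$ is in limit circle case and Theorem~\ref{weyl} applies.
\item[$\rhd$] Let $\tilde a_n=\pm\beta(n+1)^{-1/2}$ with independent fair signs and $\beta>0$. By \cite[Section~8]{KLS}, almost surely $\ac$ is null and
\[
|v_n(t)|^2+|v_{n+1}(t)|^2=n^{\beta^2/(4-t^2)+o(1)}\qquad\text{for a.e. }t\in(-2,2).
\]
So almost every $t$ with $t^2<4-\beta^2/(\alpha-1)$ lies in $\Lambda$ and obeys the asymptotics of Corollary~\ref{arcsine}. The upper bound from the decay of solutions \cite[Theorem~4.7]{BS} is $(\alpha-\beta^2/(4-t^2))^{-1}$ here. It can be arbitrarily close to $1$, while the order is $1/\alpha$.
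\item[$\rhd$] If $\tilde a_n=o(1/n)$, then $|v_n(t)|\le n^{o(1)}$ locally uniformly on $(-2,2)$, since the free transfer matrix is conjugate to a rotation. Hence every $t\in(-2,2)$ is stable.
\end{itemize}
\end{example}

We turn to the proofs. Lemma~\ref{av} controls $\N_t([-r,r])$ on average for each $r$, which is not enough for a bound valid for all $r$ at once. The additional input is that limit circle case bounds the polynomials $\wt K_{jk}$ on the fixed set $\Lambda_c$.

For $\Lambda_c$ of positive measure, let $g_c$ be the Green function of $\mathbb C\setminus\Lambda_c$ with pole at infinity. Call $t\in\Lambda$ \emph{good} if it has the following two properties.
\begin{itemize}
\item[(G)] For some $c$ with $|\Lambda_c|>0$ we have $g_c(t+iy)\lesssim y$ for $y>0$.
\item[(T)] For some $m\in\mathbb N$ and all large $j$,
\[
\liminf_{N\to\infty}\N_t^{[T_j,N]}([-2^j,2^j])\le1,\qquad\text{where }T_j:=\min\{n:\hat d_n>2^{mj}\}.
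\]
\end{itemize}

\begin{lemma}\label{good}
Almost every $t\in\Lambda$ is good, and so is every stable $t$. Property {\rm(T)} holds whenever $L_\delta(t)<\infty$ for some $\delta>0$.
\end{lemma}

\begin{proof}
\emph{Property} (G). Let $|\Lambda_c|>0$, and let $\omega$ be the equilibrium measure of $\Lambda_c$. The function $g_c(z)=\int\log|z-x|\dd\omega(x)-\log\operatorname{cap}\Lambda_c$ vanishes on $\Lambda_c$ outside a polar set \cite[Theorem~3.3.4]{Ran}, and hence almost everywhere on $\Lambda_c$. If $g_c(t)=0$, then
\[
g_c(t+iy)=\frac12\int\log\Big(1+\frac{y^2}{(x-t)^2}\Big)\dd\omega(x)\le\pi y\,\sup_{s>0}\frac{\omega([t-s,t+s])}{2s}.
\]
Here we used that the kernel $\frac12\log(1+y^2/x^2)$ is even, decreasing in $|x|$, and has integral $\pi y$. The supremum is finite almost everywhere by the Hardy--Littlewood theorem.

If $t$ is stable, some $\Lambda_c$ contains an interval $[t-s,t+s]$. Then $g_c(t+iy)$ is at most the value of the Green function for that interval, which is $\operatorname{arsinh}(y/s)$.

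\emph{Property} (T). Choose $\gamma<1$ with $\sum d_n^{-\gamma}<\infty$, and $m\ge2/(1-\gamma)$. Then $2^j\sum_{n\ge T_j}1/d_n\lesssim2^{-j}$. By Lemma~\ref{av} with $X=\emptyset$ and Fatou's lemma, the limit inferior in (T) has integral $O(2^{-j})$ over $t\in\R$. It is an integer, so for almost every $t$ it vanishes for all large $j$.

Now let $L_\delta(t)<\infty$ and $m\ge2/\delta$. Then $\ell_j:=\sum_{n\ge T_j}|v_n(t)|^2/d_n\lesssim2^{-2j}$. Let $f$ be a vector indexed by $I=[T_j,N]$ whose first entry is zero. Variation of constants gives $f_k=\sum_{n\in I,\,n<k}K_{t,nk}(\J_t^If)_n$. By \eqref{L} this kernel has Hilbert--Schmidt norm at most $\ell_j$, so $\|f\|\le\ell_j\|\J_t^If\|$. If $2^j\ell_j<1$, the spectral subspace of $\J_t^I$ for $[-2^j,2^j]$ contains no such $f\ne0$. Its dimension is therefore at most $1$.
\end{proof}

\begin{lemma}\label{key}
Let $t$ be good. With constants depending on $t$, we have
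\begin{equation}\label{local}
\wt\N^I([t-\epsilon,t+\epsilon])\lesssim\epsilon\,\#I+\log\Big(2+\frac{\max_Id_n}\epsilon\Big)
\end{equation}
for all $I$ and $\epsilon>0$. Moreover, for large $r$, all $T\in\mathbb N$ and all $\Delta\subseteq[-r,r]$,
\begin{equation}\label{section}
\big|\N_t(\Delta)-\N_t^{[0,T)}(\Delta)\big|\lesssim r\sum_{n\ge T}\frac1{d_n}+\log^2r .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{local} we may assume that $I=[j,k]$ with $k\ge j+2$. By \eqref{cut} it suffices to bound the number $Z$ of zeros of $\wt K_{jk}$ in $[t-\epsilon,t+\epsilon]$. On $\Lambda_c$ we have $|\wt K_{jk}|\le|v_j||v_k|\le c\sqrt{d_jd_k}$. The Bernstein--Walsh inequality \cite[Theorem~5.5.7]{Ran} states that $|P(z)|\le e^{g_c(z)\deg P}\max_{\Lambda_c}|P|$ for every polynomial $P$. Together with (G) and \eqref{green} it gives
\[
|\wt K_{jk}(t+2i\epsilon)|\le c\,e^{C\epsilon\,\#I}\max_Id_n,\qquad|\wt K_{jk}(t+i\epsilon)|\ge\frac\epsilon{M^2}.
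\]
Every zero $x$ is real and contributes the factor $|t+2i\epsilon-x|/|t+i\epsilon-x|\ge1$ to the quotient of the two left-hand sides. This factor is at least $\sqrt{5/2}$ if $|x-t|\le\epsilon$. Hence $(5/2)^{Z/2}\le cM^2\epsilon^{-1}e^{C\epsilon\#I}\max_Id_n$, which proves \eqref{local}.

By \eqref{cut} and \eqref{hur}, the left-hand side of \eqref{section} is at most
\[
5+\liminf_{N\to\infty}\N_t^{[T,N]}([-r,r]).
\]
Let $2^{j-1}<r\le2^j$. If $T\ge T_j$, the limit inferior is at most $3$, by (T) and \eqref{cut}. If $T<T_j$, split $[T,T_j)$ into $O(j)$ intervals $I$ on each of which $\hat d_n$ varies by a factor of at most $2$. We have $d_n\lesssim2^{mj}$ on these intervals. Thus \eqref{syl} and \eqref{local}, with $\epsilon=r/\min_Id_n$, yield
\[
\N_t^I([-r,r])\lesssim r\sum_{n\in I}\frac1{d_n}+j .
\]
Summing over $I$, and using \eqref{cut} and (T), we obtain \eqref{section}.
\end{proof}

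\begin{proof}[Proof of Theorem~\ref{point}]
Let $t$ be good. Part (i) is \eqref{section} with $T=\#\{n:\hat d_n\le r\}$, because $\N_t^{[0,T)}(\Delta)\le T$.

For (ii), insert (i) into \eqref{had} and use
\[
\int_0^\infty\min\Big\{1,\frac sd\Big\}\frac{r^2\dd s}{s(r^2+s^2)}\asymp\log\Big(1+\frac rd\Big).
\]
With $\Phi(r):=\sum\log(1+r/d_n)$ this gives $\log|B_t(ir)|\lesssim\Phi(r)+\log^3r$. Conversely, $b_n\le M\sqrt{d_nd_{n+1}}\lesssim d_{n+1}$, so \eqref{riesz} and \eqref{carl} give $\Phi(r)\lesssim\log|B_t(ir)|+\log r$. If $\log d_n=O(\sqrt n)$, then $\kappa(\sqrt r)\gtrsim\log^2r$. Hence $\Phi(r)\gtrsim\log^3r$, and the error terms are absorbed.

In (iii), the first two parts give $\N_t([-r,r])\lesssim r^{1/\alpha}\asymp\log|B_t(ir)|$. Therefore, if $\epsilon$ is small, the ranges $s<\epsilon r$ and $s>r/\epsilon$ account for at most half of the integral in \eqref{had}. The remaining range contributes at most $2\log(1/\epsilon)\,\N_t([-r/\epsilon,r/\epsilon])$, which proves the lower bound. The assertion about the type follows from Lindel\"of's theorem for non-integer order.
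\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
Regular variation with index $\alpha>1$ implies the conditions on $(d_n)$ in \eqref{hyp}. Let $t$ be good. Dividing \eqref{local} for $I=[0,N)$ by $N$, we get $\nu((t-\epsilon,t+\epsilon))\lesssim\epsilon$. Hence $\nu(\{t\})=0$ and $c_\pm(t)<\infty$.

Write $\kappa=\kappa(r)$; this function is regularly varying with index $1/\alpha$. As $r\to\infty$ we have $d_{\lfloor x\kappa\rfloor}/r\to x^\alpha$, locally uniformly in $x>0$. Let $0<x<x'$, and let $I$ be the set of integers in $[x\kappa,x'\kappa)$. By \eqref{cut}, $\wt\N^I(\Delta)/\kappa\to(x'-x)\nu(\Delta)$ whenever the endpoints of $\Delta$ are not atoms of $\nu$. By \eqref{syl}, all limit points of $\N_t^I((0,r])/\kappa$ lie between
\[
(x'-x)\,\nu\big((t,t+(x')^{-\alpha})\big)\qquad\text{and}\qquad(x'-x)\,\nu\big((t,t+x^{-\alpha}]\big).
\]
Fix $X>0$ and add these estimates over a partition of $[0,X]$, using \eqref{cut}. The first interval $[0,x_1]$ of the partition contributes at most $x_1$. Letting the mesh tend to zero, we obtain
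\[
\frac{\N_t^{[0,T)}((0,r])}\kappa\to\int_0^X\nu\big((t,t+x^{-\alpha}]\big)\dd x,\qquad T=\lceil X\kappa\rceil .
\]
By Karamata's theorem, $r\sum_{n\ge T}1/d_n\sim\kappa X^{1-\alpha}/(\alpha-1)$. So the error in \eqref{section}, divided by $\kappa$, has limit superior $O(X^{1-\alpha})$. As $X\to\infty$, the integral tends to $c_+(t)$ by Tonelli's theorem. This proves the first limit, and the second is analogous. The third follows from \eqref{had} by dominated convergence, using Potter's bounds and $\int_0^\infty s^{1/\alpha-1}(1+s^2)^{-1}\dd s=\pi/(2\sin\frac\pi{2\alpha})$.
\end{proof}

\section{Exceptional parameters}\label{S6}

\subsection{The size of the exceptional set}

In this subsection $d_n=(n+1)^\alpha$ with $\alpha>1$.

\begin{theorem}\label{exc}
Let $b_n=\sqrt{d_nd_{n+1}}$, and let $h$ be a continuous increasing function with $h(0)=0$ and $h(s)/s\to\infty$ as $s\to0$. There is a diagonal $(a_n)$, vanishing outside a set of density zero, such that $\{t\in\Lambda:\rho_t=1\}$ has positive Hausdorff measure with respect to $h$.
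\end{theorem}

These matrices satisfy the hypotheses of Theorems~\ref{order}, \ref{point} and \ref{weyl}. If $h(s)=s\log(1/s)$ near zero, the exceptional set has dimension one. Such a large set requires the series $L(t)$ to converge slowly, as the next result shows. It applies also when $\Lambda$ is a null set.

\begin{proposition}\label{dim}
For every $\J$, the set of those $t$ for which $\rho_t>1/\alpha$ and $L_\delta(t)<\infty$ for some $\delta>0$ has Hausdorff dimension at most $1/\alpha$.
\end{proposition}

\begin{proof}
Otherwise, by Frostman's lemma, this Borel set carries a probability measure $\mathfrak m$ with $\mathfrak m(\Delta)\lesssim|\Delta|^s$ for some $s>1/\alpha$. Let $I_k=[2^k,2^{k+1})$. By \eqref{syl},
\[
\sum_k\int\N_t^{I_k}([-r,r])\dd\mathfrak m(t)\lesssim\sum_k2^k\min\{1,(r2^{-k\alpha})^s\}\lesssim r^{1/\alpha}.
\]
Hence, for $\mathfrak m$-almost every $t$, we have $\sum_k\N_t^{I_k}([-2^j,2^j])\le j^22^{j/\alpha}$ for large $j$. These $t$ have property (T), since that part of Lemma~\ref{good} does not use $M<\infty$. Only $O(j)$ of the intervals $I_k$ meet $[0,T_j)$. So \eqref{cut} and \eqref{hur} give $\N_t([-2^j,2^j])\le j^22^{j/\alpha}+O(j)$. This contradicts $\rho_t>1/\alpha$.
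\end{proof}

Exceptional points also occur in the interior of the absolutely continuous spectrum.

\begin{example}
Let $0<\beta<\alpha-1$ and $g(n)=\beta\log(n+1)\sin(n^{1/3})$. Set
\[
l_n=d_n^{-1}e^{(-1)^ng(n)},\qquad a_n=0,\qquad b_n=(l_nl_{n+1})^{-1/2}.
\]
Then $\tilde b_n=1+O(n^{-2/3}\log n)$. Thus $b_n\sim n^\alpha$ and \eqref{l2} holds, so that $\rho_t=1/\alpha$ for almost every $t\in(-2,2)$.

At $t=0$ the pair $(p_n(0)^2,q_n(0)^2)$ equals $(l_n,0)$ for even $n$ and $(0,l_n)$ for odd $n$. Since $l_n\le(n+1)^{\beta-\alpha}$, we have $0\in\Lambda$. On $I=\{n:2\pi m\le n^{1/3}<2\pi(m+1)\}$, the sum of the $l_n$ over each parity is $\gtrsim m^{2-3(\alpha-\beta')}$, for every $\beta'<\beta$. The product of these two sums is $\sum_{j,k\in I,\,j<k}K_{jk}^2$. Lemma~\ref{lrw} gives $\rho_0\ge1/(3(\alpha-\beta)-2)$, which tends to $1$ as $\beta\to\alpha-1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{exc}]
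We have $\tilde b_n=1$. We shall choose integers $N_0=0<N_1<\dots$ with $N_{k+1}>2N_k+2$. Set $\sigma_0=5/2$ and, for $k\ge1$,
\[
\epsilon_k=\frac1{k\log^2(k+1)},\qquad\sigma_k=\big(\epsilon_kN_k^{\alpha-1}\big)^{1/2},\qquad\tilde a_{N_k}=\sigma_{k-1}\sigma_k .
\]
All other $\tilde a_n$ are zero.

Let $t=2\cos\theta$ with $\theta\in Z_0:=[\pi/3,2\pi/3]$. For $N_k\le n\le N_{k+1}$ we have $v_n=w_k(\theta,n\theta)$, where
\[
w_k(\theta,\psi)=x_k(\theta)\cos\psi+y_k(\theta)\sin\psi .
\]
The vectors $x_k,y_k$ are continuous in $\theta$ and are determined by $N_1,\dots,N_k$. As $\psi$ varies, $w_k$ traces an ellipse. By the Wronskian identity, the product of its semi-axes is $1/\sin\theta\le2/\sqrt3$. Its major semi-axis $R_k(\theta)$ satisfies
\begin{equation}\label{axis}
|v_{N_k+1}|\le R_k\le\tfrac2{\sqrt3}\big(|v_{N_k}|+|v_{N_k+1}|\big).
\end{equation}

\emph{Step 1: a Cantor set.} We construct decreasing finite unions $Z_k$ of compact intervals such that, for each $\theta\in Z_k$,
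\begin{equation}\label{ind}
R_k(\theta)\le4\sigma_k\qquad\text{and}\qquad\frac2{\sigma_k}<|w_k(\theta,\psi)|<\frac3{\sigma_k}\ \text{ for some }\psi .
\end{equation}
For $k=0$ this holds with $\psi=0$. Suppose it holds for $k$. By compactness there is $\omega_k\in(0,1)$ with the following property. For each interval $Q\subseteq Z_k$ of length at most $\omega_k$ there is a closed arc $\Gamma_Q$ of length $\omega_k$ such that the two-sided inequality in \eqref{ind} holds on $Q\times\Gamma_Q$.

Split $Z_k$ into finitely many intervals $Q$ of length at most $\eta_k\le\omega_k$, where $\eta_k$ is fixed in Step~2. Put
\[
Q':=\{\theta\in Q:N_{k+1}\theta\in\Gamma_Q\ (\mathrm{mod}\ 2\pi)\},
\]
with isolated points removed, and let $Z_{k+1}$ be the union of the sets $Q'$. If $N=N_{k+1}$ is large, then $|Q'|\ge\omega_k|Q|/(4\pi)$. On $Z_{k+1}$ we have
\[
v_{N+1}=(t-\tilde a_N)v_N-v_{N-1},\qquad2\sigma_{k+1}<\tilde a_N|v_N|<3\sigma_{k+1},\qquad|v_N|,|v_{N-1}|\le4\sigma_k .
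\]
Taking $N$ so large that $\sigma_{k+1}\ge30\sigma_k$, we get $\sigma_{k+1}\le R_{k+1}\le4\sigma_{k+1}$ from \eqref{axis}. The minor semi-axis is then less than $2/\sigma_{k+1}$, and the major one is greater than $3/\sigma_{k+1}$. This proves \eqref{ind} for $k+1$.

\emph{Step 2: its measure.} Let $\mathfrak m_0$ be normalised Lebesgue measure on $Z_0$. Obtain $\mathfrak m_{k+1}$ by spreading each mass $\mathfrak m_k(Q)$ uniformly over $Q'$. If the density of $\mathfrak m_k$ is at most $C_k$, that of $\mathfrak m_{k+1}$ is at most $C_{k+1}:=4\pi C_k/\omega_k$. This number does not depend on $\eta_k$ or $N_{k+1}$. Choose $s_k>0$ with $C_{k+1}s\le h(s)$ for $s\le s_k$, and then $\eta_k$ with $2C_k\eta_k\le2^{-k}h(s_k)$.

If $|\Delta|\le s_k$, then $\mathfrak m_{k+1}(\Delta)\le h(|\Delta|)$. Otherwise
\[
\mathfrak m_{k+1}(\Delta)\le\mathfrak m_k(\Delta)+2C_k\eta_k\le\mathfrak m_k(\Delta)+2^{-k}h(|\Delta|).
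\]
So $\mathfrak m_k(\Delta)\lesssim h(|\Delta|)$ uniformly in $k$. A weak limit point of $(\mathfrak m_k)$ satisfies the same bound and is carried by $Z:=\bigcap Z_k$. Hence $Z$ has positive Hausdorff measure with respect to $h$. So does its image under the expanding map $\theta\mapsto2\cos\theta$.

\emph{Step 3: the order.} For $\theta\in Z$ we have $L(t)\lesssim1+\sum_{k\ge1}\sigma_k^2N_k^{1-\alpha}=1+\sum\epsilon_k<\infty$, so $t\in\Lambda$.

The free recurrence conserves $u_n^2-tu_nu_{n+1}+u_{n+1}^2$. Since $|t|\le1$, it changes $u_n^2+u_{n+1}^2$ by a factor of at most $3$. Let $k\ge1$ and $N=N_{k+1}$, and apply this to both indices of $\wt K_{jn}(t)$. We find that the sum of $\wt K_{jn}(t)^2$ over any $2\times2$ square of consecutive indices in $[N_k,N]\times[N,N_{k+2}]$ is at least
\[
\tfrac19\wt K_{N-1,N+1}(t)^2=\tfrac19(t-\tilde a_N)^2\gtrsim\sigma_k^2\sigma_{k+1}^2 .
\]
Consequently,
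\[
\sum_{j=N_k}^{2N_k}\ \sum_{n=N_{k+1}}^{2N_{k+1}}K_{t,jn}^2\gtrsim N_k^{1-\alpha}N_{k+1}^{1-\alpha}\sigma_k^2\sigma_{k+1}^2=\epsilon_k\epsilon_{k+1}.
\]
The intervals $[N_k,2N_{k+1}]$ with even $k$ are disjoint. Lemma~\ref{lrw} now gives $\log|B_t(ir)|\gtrsim r/\log^2r$, whence $\rho_t=1$.
\end{proof}

\subsection{A question about Hamiltonian parameters}

A Jacobi matrix can also be described by its \emph{lengths} $l_j>0$ and \emph{angles} $\phi_j$, where
\[
(p_{j-1}(0),q_{j-1}(0))=\sqrt{l_j}\,(\sin\phi_j,-\cos\phi_j),\qquad j\ge1 .
\]
All sequences with $l_1=1$, $\phi_1=\pi/2$ and $\sin(\phi_{j+1}-\phi_j)\ne0$ occur in this way, cf.\ \cite[Section~2.4 and Remark~3.11]{ReiB}. Let $1/\alpha_0$ and $1/\beta_0$ be the convergence exponents of $(1/l_j)$ and $(1/|\sin(\phi_{j+1}-\phi_j)|)$. It is asked in \cite[Open Question~4.12]{ReiB} whether, in limit circle case, we always have
\begin{equation}\label{oq}
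\rho\le\frac1{\alpha_0+\beta_0}\quad\text{if }\alpha_0+\beta_0\ge2,\qquad
\rho\le\frac{1-\beta_0}{\alpha_0-\beta_0}\quad\text{if }\alpha_0+\beta_0<2 .
\end{equation}
This is known for summable angle increments. Without summability, the increments cannot improve on the bound $\rho\le1/\alpha_0$ of \cite[Theorem~4.7]{BS}.

\begin{proposition}\label{question}
For all $\alpha>1$ and $\beta\in(0,1]$ there is a limit circle Jacobi matrix with $\alpha_0=\alpha$, $\beta_0=\beta$ and $\rho=1/\alpha$. In particular, \eqref{oq} fails for each such pair.
\end{proposition}

\begin{proof}
Let $\phi_1=\pi/2$ and $\phi_{j+1}=\phi_j+j^{-\beta}$. Let $j_k$ be the first index with $\phi_j\ge k\pi/2$. Then $1=j_1<j_2<\dots$ and $\phi_{j_k}=k\pi/2+o(1)$. Put $l_{j_k}=k^{-\alpha}$, and $l_j=2^{-j}$ for all other $j$. Then $\sum l_j<\infty$, $\alpha_0=\alpha$ and $\beta_0=\beta$. For large $k$,
\[
|K_{j_k-1,\,j_{k+1}-1}|=\sqrt{l_{j_k}l_{j_{k+1}}}\,|\sin(\phi_{j_{k+1}}-\phi_{j_k})|\asymp k^{-\alpha}.
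\]
Lemma~\ref{low} gives $\log S(r)\gtrsim r^{1/\alpha}$, and so $\rho=1/\alpha$. Both bounds in \eqref{oq} are smaller than $1/\alpha$.
\end{proof}

\begin{thebibliography}{LRW24}
\small
\bibitem[ADH89]{ADH} S.~Alama, P.~A.~Deift and R.~Hempel, Eigenvalue branches of the Schr\"odinger operator $H-\lambda W$ in a gap of $\sigma(H)$, \emph{Comm. Math. Phys.} 121 (1989), 291--321.
\bibitem[Akh65]{Akh} N.~I.~Akhiezer, \emph{The classical moment problem and some related questions in analysis}, Hafner, 1965.
\bibitem[Ber56]{Ber} Yu.~M.~Berezanskii, Expansion according to eigenfunction of a partial difference equation of order two, \emph{Trudy Moskov. Mat. Obshch.} 5 (1956), 203--268.
\bibitem[BGT87]{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular variation}, Cambridge University Press, 1987.
\bibitem[BS14]{BS} C.~Berg and R.~Szwarc, On the order of indeterminate moment problems, \emph{Adv. Math.} 250 (2014), 105--143.
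\bibitem[KLS98]{KLS} A.~Kiselev, Y.~Last and B.~Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, \emph{Comm. Math. Phys.} 194 (1998), 1--45.
\bibitem[KP92]{KP} S.~Khan and D.~B.~Pearson, Subordinacy and spectral theory for infinite matrices, \emph{Helv. Phys. Acta} 65 (1992), 505--527.
\bibitem[KS12]{KS} U.~Kaluzhny and M.~Shamis, Preservation of absolutely continuous spectrum of periodic Jacobi operators under perturbations of square-summable variation, \emph{Constr. Approx.} 35 (2012), 89--105.
\bibitem[Loo46]{Loo} L.~H.~Loomis, A note on the Hilbert transform, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1082--1086.
\bibitem[LRW24]{LRW} M.~Langer, J.~Reiffenstein and H.~Woracek, Eigenvalue distribution of canonical systems: trace class and sparse spectrum, arXiv:2412.20124.
\bibitem[LS99]{LS} Y.~Last and B.~Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, \emph{Invent. Math.} 135 (1999), 329--367.
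\bibitem[Nab90]{Nab} S.~N.~Naboko, Nontangential boundary values of operator-valued $R$-functions in a half-plane, \emph{Leningrad Math. J.} 1 (1990), 1255--1278.
\bibitem[Pru20]{Pru} R.~Pruckner, Density of the spectrum of Jacobi matrices with power asymptotics, \emph{Asymptot. Anal.} 117 (2020), 199--213.
\bibitem[Ran95]{Ran} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem[Rei25a]{ReiA} J.~Reiffenstein, Growth estimates for Nevanlinna matrices of order larger than one half, arXiv:2501.11400.
\bibitem[Rei25b]{ReiB} J.~Reiffenstein, Nevanlinna matrix estimates without regularity conditions, arXiv preprint, March 2025.
\bibitem[Sim83]{Sim} B.~Simon, Kotani theory for one dimensional stochastic Jacobi matrices, \emph{Comm. Math. Phys.} 89 (1983), 227--234.
\bibitem[ST92]{ST} H.~Stahl and V.~Totik, \emph{General orthogonal polynomials}, Cambridge University Press, 1992.
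\bibitem[Yaf20]{Yaf} D.~R.~Yafaev, Asymptotic behavior of orthogonal polynomials without the Carleman condition, \emph{J. Funct. Anal.} 279 (2020), 108648.
\end{thebibliography}

\end{document}
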